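\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,enumerate,url}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\cf}{cf}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title[The chain covering number: a short proof]{A short proof of the Abraham--Pouzet theorem on the chain covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each uncountable cardinal $\nu$, Abraham and Pouzet determined the subposets which prevent a poset with no infinite antichain from being a union of fewer than $\nu$ chains. We give a short proof of their theorem which uses no structure theorem and no partition theorem. The successor case rests on a lemma about balls of radius two in the incomparability graph. The limit case follows from the successor case by one greedy construction.
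\end{abstract}

\maketitle

\section{Introduction}

For a poset $P$, let $\Cov(P)$ be the smallest cardinality of a family of chains whose union is $P$. This is the \emph{chain covering number} of $P$. Subsets of $P$ always carry the induced order, and we work in ZFC.

By Dilworth's theorem \cite{dilworth}, a finite bound on the size of the antichains of $P$ is also a bound on $\Cov(P)$. Perles \cite{perles} showed that mere finiteness of the antichains gives no bound: for an infinite cardinal $\nu$, the product $\nu\times\nu$ has only finite antichains, yet its covering number is $\nu$.

Abraham \cite{abraham} proved that a poset with no infinite antichain and with uncountable covering number contains a configuration of size $\aleph_1$ resembling Perles's example. This settles, for such posets, a conjecture of Galvin (see \cite{dorais2}). Dorais \cite{dorais1} simplified the proof and extended the result to all successor cardinals. In their configurations only certain incomparabilities are prescribed. Abraham and Pouzet \cite{AP} then identified the obstructions as explicit posets, and treated limit cardinals as well. The purpose of this note is to give a simpler proof of their result.

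Its statement requires some notation. The \emph{dual} $P^*$ is obtained by reversing the order of $P$. A \emph{copy} of $Q$ in $P$ is a subset of $P$ isomorphic to $Q$. If $C$ is a chain, the sum $\sum_{i\in C}Q_i$ is the disjoint union of the posets $Q_i$, with all of $Q_i$ placed below all of $Q_j$ whenever $i<j$ in $C$. Finally, $[\nu]^2$ is the set of pairs $(\alpha,\beta)$ with $\alpha<\beta<\nu$, ordered componentwise.

\begin{theorem}[Abraham and Pouzet]\label{thm:main}
Suppose that all antichains of the poset $P$ are finite, and let $\nu$ be an uncountable cardinal.
\begin{enumerate}
\item For $\nu$ a successor, $\Cov(P)\geq\nu$ if and only if $P$ or $P^*$ contains a copy of $[\nu]^2$.
\item For $\nu$ a limit, $\Cov(P)\geq\nu$ if and only if $P$ or $P^*$ contains a copy of a sum $\sum_{i\in C}[\kappa_i^+]^2$, where the chain $C$ has cardinality $\cf(\nu)$ and the $\kappa_i^+$ are distinct cardinals below $\nu$ with supremum $\nu$.
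\end{enumerate}
\end{theorem}

\noindent{\bf Comments about the proof.}
The proof of item 1 in \cite{AP} calls on three outside results. These are Pouzet's description of cofinal subsets of posets with no infinite antichain, which supplies a cofinal chain, the characterization of pure posets by Assous and Pouzet, and the Erd\H{o}s--Dushnik--Miller theorem. Item 2 is obtained there by two different constructions, according to the covering numbers of the components of the incomparability graph.

We need neither a cofinal chain nor purity. Instead we show that if $\kappa$ chains do not cover a poset, $\kappa$ being infinite, then they already fail to cover some ball of radius two of its incomparability graph (Lemma \ref{lem:ball}). A first application of this lemma reduces item 1 to directed posets. A second one produces the chains in which the rows of $[\nu]^2$ are placed. Item 2 then follows from item 1 by a single recursion, the same for regular and singular $\nu$.

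Several ingredients come from \cite{AP}, and all of them are proved again below. Lemma \ref{lem:fac} is the argument of their Claim 2.6. The statements of Lemma \ref{lem:reduction} and Theorem \ref{thm:directed} are the successor cases of their Lemma 2.5 and Theorem 2.8. Their Fact 3.1, Claim 3.12 and Lemma 3.13 provide, respectively, the boundedness of sets of size $\kappa$, the comparison of ideals and the final recursion in Section \ref{sec:directed}. The use of $[\mu^+]^2$ to obtain a bounded copy of $[\mu]^2$ appears in their Fact 3.3. The proof of our Fact \ref{fact:rows} ends with the usual short argument for the regular case of the Erd\H{o}s--Dushnik--Miller theorem \cite{DM}. As for Lemma \ref{lem:ball}, splitting a graph into distance levels and locating large chromatic number in a ball are standard in graph colouring (see \cite{CSS}). The path argument in its proof is of a familiar kind; compare \cite[Lemma 2.4]{AP} and \cite{PZ}.

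These comparisons and numbers refer to the arXiv version of \cite{AP}. We have not examined the proofs in its journal version or in \cite{abraham,dorais1}, and individual steps may have counterparts there.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The easy implication}
This is Perles's argument. Suppose that $\kappa$ chains cover $[\kappa^+]^2$, where $\kappa$ is infinite. For each $\alpha<\kappa^+$, one of these chains contains $(\alpha,\beta)$ for unboundedly many $\beta<\kappa^+$. The same chain serves two ordinals $\alpha<\alpha'$. It then contains some $(\alpha',\beta')$ and some $(\alpha,\beta)$ with $\beta>\beta'$, which are incomparable. This contradiction shows that $\Cov([\kappa^+]^2)=\kappa^+$.

The covering number is invariant under duality and does not increase on passing to a subset. The ``if'' parts of both items follow.

\subsection{The substantial implication}
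We write $x\perp y$ when $x$ and $y$ are incomparable. For $x,a,b\in P$ and $X\subseteq P$ we put
\begin{align*}
\Inc_x(X)&:=\{y\in X: y\perp x\}, & \up x&:=\{y\in P: x\leq y\},\\
[a,b]&:=\{y\in P: a\leq y\leq b\}, & \down X&:=\textstyle\bigcup_{u\in X}\{y\in P: y\leq u\}.
\end{align*}

\begin{lemma}\label{lem:fac}
Let $P$ have no infinite antichain, and let $\mathcal L$ be any family of subsets of $P$ with $P\in\mathcal L$. Then there is $X\in\mathcal L$ such that $\Inc_x(X)\notin\mathcal L$ for all $x\in X$.
\end{lemma}

\begin{proof}
Otherwise, starting from $X_0:=P$, we can choose $x_n\in X_n$ with $X_{n+1}:=\Inc_{x_n}(X_n)\in\mathcal L$ for every $n<\omega$. The $x_n$ form an infinite antichain.
\end{proof}

In the rest of this subsection and in Section \ref{sec:directed}, $\kappa$ is a fixed infinite cardinal. A poset is \emph{small} if its covering number is at most $\kappa$, and \emph{large} otherwise. A union of at most $\kappa$ small subsets of a poset is small.

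The \emph{incomparability graph} of $P$ joins $x$ to $y$ when $x\perp y$. Let $d$ be the distance in this graph, and let
\[
B_P(z):=\{y\in P: d(z,y)\leq 2\}.
\]
The next lemma makes no assumption on antichains.

\begin{lemma}\label{lem:ball}
If $P$ is large, then $B_P(z)$ is large for some $z\in P$.
\end{lemma}

\begin{proof}
Assume that every $B_P(z)$ is small. Fix $x\in P$ and $n<\omega$, and let
\[
S:=\{y\in P: y>x \text{ and } d(x,y)=n\}.
\]
We claim that $d(y,y')\leq 2$ for all $y,y'\in S$. We may suppose that $y<y'$. Take a path $x=v_0\perp v_1\perp\dots\perp v_n=y'$, and let $i$ be least with $v_i\not\leq y$. Then $i\geq 1$ and $v_{i-1}\leq y$. As $v_{i-1}\perp v_i$, we cannot have $y\leq v_i$. Thus $v_i\perp y$, which implies both $i\neq n$ and $n=d(x,y)\leq i+1$. Hence $i=n-1$ and $y\perp v_{n-1}\perp y'$, proving the claim.

It follows that $S$ is small. Dually, so is the set of $y<x$ with $d(x,y)=n$. These countably many sets, together with $B_P(x)$, cover the connected component of $x$. So each component $K$ is a union of chains $L_{K,\xi}$, $\xi<\kappa$. Elements of different components are comparable, so the sets $\bigcup_K L_{K,\xi}$, $\xi<\kappa$, are chains. They cover $P$, and $P$ is small.
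\end{proof}

\begin{lemma}\label{lem:reduction}
If $P$ is large and has no infinite antichain, then $P$ or $P^*$ has a large subset $Q$ such that $Q\setminus\up y$ is small for all $y\in Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fac}, applied to the family of large sets, we may assume that every $\Inc_x(P)$ is small. Choose $z$ with $B_P(z)$ large. Since $\{z\}\cup\Inc_z(P)$ is small, we may assume, after reversing the order if necessary, that $Q:=\{y\in B_P(z): y>z\}$ is large.

Given $y\in Q$, choose $w$ with $z\perp w\perp y$. Every $u\in[z,y]$ is incomparable to $w$, since $u\leq w$ would give $z\leq w$, and $w\leq u$ would give $w\leq y$. Therefore $Q\setminus\up y$ lies in the small set $\Inc_y(P)\cup\Inc_w(P)$.
\end{proof}

This reduces item 1 to the following statement, which is proved in Section \ref{sec:directed}.

\begin{theorem}\label{thm:directed}
Let $P$ be a large poset with no infinite antichain. If $P\setminus\up x$ is small for all $x\in P$, then $P$ contains a copy of $[\kappa^+]^2$.
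\end{theorem}

\subsection{Deduction of Theorem \ref{thm:main}}
Let $P$ have no infinite antichain and satisfy $\Cov(P)\geq\nu$. If $\nu=\kappa^+$, apply Lemma \ref{lem:reduction} and then Theorem \ref{thm:directed}. This proves item 1.

Now let $\nu$ be a limit cardinal and $\theta:=\cf(\nu)$. Fix a strictly increasing sequence $(\kappa_i)_{i<\theta}$ of infinite cardinals with supremum $\nu$. By Lemma \ref{lem:fac}, applied to the sets of covering number at least $\nu$, we may assume that $\Cov(\Inc_x(P))<\nu$ for all $x\in P$. By recursion on $i<\theta$ we choose subsets $T_i=\{a_i,w_i,b_i\}$ and $R_i$ of $P$ such that:
\begin{enumerate}[(a)]
\item $a_i\perp w_i\perp b_i$, and $R_i\subseteq[a_i,b_i]$ is a copy of $[\kappa_i^+]^2$ or of its dual;
\item if $j<i$, $s\in T_i$ and $t\in T_j$, then $s<t$ or $t<s$.
\end{enumerate}

At stage $i$, remove from $P$ the sets $\{t\}\cup\Inc_t(P)$ for $t\in\bigcup_{j<i}T_j$. There are fewer than $\cf(\nu)$ of them, each of covering number less than $\nu$, so what remains has covering number at least $\nu$. Put $\mu:=\kappa_i^+$. Since $\mu^+<\nu$, item 1 shows that what remains contains a copy of $[\mu^+]^2$ or of its dual. In $[\mu^+]^2$ we have
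\[
(1,2)\perp(0,\mu+2)\perp(\mu,\mu+1),
\]
and the pairs $(\alpha,\beta)$ with $1\leq\alpha<\beta<\mu$ form a copy of $[\mu]^2$ inside the interval from $(1,2)$ to $(\mu,\mu+1)$. The images of these three points and of this copy are the required $T_i$ and $R_i$.

An element cannot lie between two incomparable elements. So, for $i\neq j$, conditions (a) and (b) give
\[
w_i<w_j\ \Longrightarrow\ w_i<a_j\ \Longrightarrow\ b_i<a_j,
\]
and in that case all of $R_i$ is below all of $R_j$.

Choose $C\subseteq\theta$ of cardinality $\theta$ such that either $R_i\cong[\kappa_i^+]^2$ for all $i\in C$, or $R_i^*\cong[\kappa_i^+]^2$ for all $i\in C$. The cardinals $\kappa_i^+$, $i\in C$, have supremum $\nu$. Make $C$ a chain by putting $i$ before $j$ when $w_i<w_j$. Then $\bigcup_{i\in C}R_i$ is a copy of $\sum_{i\in C}[\kappa_i^+]^2$ in $P$, or a copy of $\sum_{i\in C^*}[\kappa_i^+]^2$ in $P^*$. This proves item 2. \qed

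\medskip

If $\theta$ is $\aleph_0$ or weakly compact, we can shrink $C$ so that $(w_i)_{i\in C}$ is monotone in the ordinal $i$. As the $\xi$-th ordinal in $C$ is at least $\xi$, we recover the four-element list of \cite{AP}, which consists of $\sum_{i\in\theta}[\kappa_i^+]^2$, $\sum_{i\in\theta^*}[\kappa_i^+]^2$ and their duals.

\section{Proof of Theorem \ref{thm:directed}}\label{sec:directed}

Let $P$ satisfy the hypotheses of the theorem, and put $\nu:=\kappa^+$. A subset of $P$ is \emph{bounded} if it has an upper bound in $P$. A \emph{tail} of a chain $C$ is a nonempty subset of $C$ which is closed upwards in $C$.

\subsection{The chains}

\begin{fact}\label{fact:bounded}
Subsets of $P$ of cardinality at most $\kappa$ are bounded. Any family of at most $\kappa$ tails of an unbounded chain $C$ has a common element.
\end{fact}

\begin{proof}
If $|X|\leq\kappa$, the small sets $P\setminus\up x$, $x\in X$, do not cover $P$, and any element outside their union bounds $X$.

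For the second assertion, choose one element in each tail and let $b$ bound the chosen elements. Take $c\in C$ with $c\not\leq b$. Since $C$ is a chain, $c$ is above every chosen element, so it belongs to every tail.
\end{proof}

\begin{fact}\label{fact:chain}
For every $a\in P$ there are $z\in P$ and an unbounded chain contained in $\Inc_z(\up a)$.
\end{fact}

\begin{proof}
The poset $Y:=\up a$ is large, because its complement is small. Lemma \ref{lem:ball} gives $z\in Y$ with $B_Y(z)$ large. The set $W:=\Inc_z(Y)$ is small, being contained in $P\setminus\up z$. If $W$ had an upper bound $b$, no element of $\up b$ would be incomparable to a member of $W$, and
\[
B_Y(z)\subseteq\{z\}\cup W\cup(P\setminus\up b)
\]
would be small. So $W$ is an unbounded union of at most $\kappa$ chains. One of these chains is unbounded, since otherwise Fact \ref{fact:bounded} would give an element above an upper bound of each.
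\end{proof}

\begin{fact}\label{fact:rows}
There are unbounded chains $C_\alpha$, $\alpha<\nu$, such that for all $\alpha<\beta<\nu$:
\begin{enumerate}[\upshape(i)]
\item $C_\beta\cap\down C_\alpha=\emptyset$;
\item $C_\alpha\subseteq\down C_\beta$.
\end{enumerate}
\end{fact}

\begin{proof}
By recursion on $\beta<\nu$, obtain $z_\beta$ and $C_\beta$ by applying Fact \ref{fact:chain} to an upper bound of $\{z_\alpha:\alpha<\beta\}$. If $\alpha<\beta$, then $C_\beta\subseteq\up z_\alpha$, while $z_\alpha$ is incomparable to every element of $C_\alpha$. This gives (i). In particular the sets $J_\alpha:=\down C_\alpha$ satisfy $J_\beta\not\subseteq J_\alpha$ for $\alpha<\beta$. We obtain (ii) by passing to a subsequence.

Ordered by inclusion, $\{J_\alpha:\alpha<\nu\}$ has no infinite antichain. Indeed, suppose that a countably infinite set $A$ indexes one. For distinct $\alpha,\beta\in A$, the set $C_\alpha\setminus J_\beta$ is a tail of $C_\alpha$. By Fact \ref{fact:bounded}, for each $\alpha\in A$ there is $c_\alpha\in C_\alpha$ outside all the $J_\beta$ with $\beta\in A\setminus\{\alpha\}$. The $c_\alpha$ form an infinite antichain of $P$, a contradiction.

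Apply Lemma \ref{lem:fac} to $\{J_\alpha:\alpha<\nu\}$ and its subsets of cardinality $\nu$. We get a subset $\mathcal X$ of cardinality $\nu$, each member of which is incomparable to at most $\kappa$ others. A chain in $\mathcal X$ of cardinality at most $\kappa$ can therefore be extended, so a maximal chain in $\mathcal X$ has cardinality $\nu$. Keep only the indices of its members, and renumber them in increasing order. Then (i) is preserved, and $J_\alpha\subseteq J_\beta$ for $\alpha<\beta$, which is (ii).
\end{proof}

\subsection{The embedding}
Well-order $[\nu]^2$ by letting $(\alpha',\beta')\prec(\alpha,\beta)$ if $\beta'<\beta$, or if $\beta'=\beta$ and $\alpha'<\alpha$. Each pair has at most $\kappa$ predecessors. By recursion along $\prec$, we choose for each $p=(\alpha,\beta)$ an element $f(p)\in C_\alpha$ such that, for every $q=(\alpha',\beta')\prec p$,
\begin{equation}\label{eq:f}
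f(p)\not\leq f(q),\qquad\text{and}\qquad f(q)\leq f(p)\ \text{ if }\alpha'\leq\alpha.
\end{equation}
Each of these requirements is met on a tail of $C_\alpha$: those of the first kind because $C_\alpha$ is unbounded, and those of the second kind because $f(q)\in C_{\alpha'}\subseteq\down C_\alpha$. By Fact \ref{fact:bounded}, they can all be met at once.

To see that $f$ is an embedding, let $q=(\alpha',\beta')\prec p=(\alpha,\beta)$. If $\alpha'\leq\alpha$, then $q<p$ in $[\nu]^2$, and $f(q)<f(p)$ by \eqref{eq:f}. If $\alpha'>\alpha$, then $\beta'<\beta$, so $q\perp p$. In this case $f(p)\not\leq f(q)$ by \eqref{eq:f}, and $f(q)\not\leq f(p)$ by Fact \ref{fact:rows}(i), so $f(q)\perp f(p)$. Hence the range of $f$ is a copy of $[\nu]^2$ in $P$. \qed

\end{document}
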